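\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\pagestyle{plain}
\title{Counting large character sums by resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the characters to a prime modulus $q$ for which
$\sum_{n\leq N}\chi(n)$ is large. Let $\log N=(\log q)^{1-\sigma}$ with
$\frac12<\sigma<1$. For almost all $q$ and all small $c$, the sum has
size at least $\Psi(N,c\log q\log\log q)$ for
$q^{1-c/\kappa(\sigma)+o(1)}$ characters, with an explicit constant
$\kappa(\sigma)$. We also prove the smooth approximation conjecture of
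Granville and Soundararajan for all but $q^{1-1/\log\log q}$ characters
modulo every prime, and we find the exact exponent in its quantitative
form. The size of the single largest sum remains open.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Ho} Hough used the resonance method to bound from below
\[
\Delta(N,q)=\max_{\chi\neq\chi_0}|S(N,\chi)|,\qquad
S(N,\chi)=\sum_{n\leq N}\chi(n).
\]
The question behind such bounds is how large character sums really
become, and for what reason. Let $\Psi(N,y;\chi)$ be the part of
$S(N,\chi)$ coming from $y$-smooth integers, let $\Psi(N,y)$ count
those integers, and write $\log_j$ for the $j$-fold logarithm. The
expected answer is the following. Here and throughout, $q$ is prime.

\begin{conjecture}[Granville and Soundararajan \cite{GS}]\label{conj}
For some $A>0$, every non-principal $\chi$ modulo $q$ satisfies,
uniformly in $N<q$,
\begin{equation}\label{approx}
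S(N,\chi)=\Psi(N,y;\chi)+o(\Psi(N,y))
\end{equation}
with $y=(\log q+\log^2N)\log_2^Aq$.
\end{conjecture}

Hough offered a heuristic for the value $A=1$, along with a reason to
doubt it. For long sums he suggested, following Farmer, Gonek and
Hughes \cite{FGH}, the size
\begin{equation}\label{fgh}
\sqrt N\exp\Big((1+o(1))\sqrt{\tfrac12\log q\log_2q}\Big).
\end{equation}

In this paper we rank all the characters by the size of their sums.
Let $\Prob_\chi$ be the uniform measure on the characters modulo $q$,
and define
\[
\Delta_K(N,q)=\max\big\{V:\
\Prob_\chi(|S(N,\chi)|\geq V)\geq e^{-K}\big\}.
\]
The maximum $\Delta(N,q)$ corresponds to $K=\log q+O(1)$. For smaller
$K$ we obtain upper and lower bounds that agree, constants included.
For short sums and almost all $q$ we can take $K$ to be a constant
multiple of $\log q$. We also show that, once $\log q$ is replaced by
$K$ in Conjecture \ref{conj}, the right exponent is $A=2$.

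We do not reach $K=\log q$. Thus we neither prove Conjecture
\ref{conj} nor improve the order of the known bounds for
$\Delta(N,q)$ itself.

\subsection{Discussion of previous work}
For $\log N=(\log q)^{1-\sigma}$ with $\frac12<\sigma<1$, Hough
\cite{Ho} and Munsch \cite{Mu} proved bounds of the form
$\Delta(N,q)\geq\Psi(N,c\log q)$. Dong, Zhao and Zhou \cite{DZZ2}
recently raised the smoothness parameter to $c\log q\log_2q$. At
$\log N=\sqrt{\log q}$ they gain a further factor $\log_3q$ for almost
all $q$, so that Conjecture \ref{conj} is false with $A=1$. For long
sums the best known order is due to de la Bret\`eche and Tenenbaum
\cite{BT2}. All of these are lower bounds.

In the other direction, \cite{GS} Theorem 1 gives (\ref{approx}) at a
given $N$, for all but $q^{1-1/\log N}$ characters, when
$y\geq\log q\log N\log_2^5q$. It also bounds $|S(N,\chi)|$ by
$\Psi(N,(\log q+\log^2N)\log_2^5q)$ with $q^{1-1/\log_2^2q}$
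exceptions. Under GRH, Conjecture \ref{conj} holds with any $A>6$ when
$N$ exceeds a fixed power of $q$ \cite{DZZ1}.

The frequency of large values is usually found by comparison with a
random multiplicative function. For character sums, the relevant
moments are estimated in \cite{GS} and by Harper \cite{Ha}. For
$\log|L(\sigma,\chi)|$, Lamzouri \cite{La} found the asymptotic tail,
and the integral $G(\sigma)$ below is, after a change of variable, the
one in his work. Such comparisons use Dirichlet polynomials of length
at most a fixed power of $q$, and this confines them to
$K\ll\log q/\log_2q$.

To pass this point we combine three known ideas. Aistleitner \cite{Ai}
and Bondarenko and Seip \cite{BS} limit the number of terms in a
resonator rather than its length. A non-zero integer has few large
prime factors, so a polynomial with few terms has exact orthogonality
modulo most primes; this is used in \cite{EM} and, for resonators, in
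\cite{DZZ2}. Finally, we truncate an exponential separately on blocks
of primes, as Radziwi\l\l\ and Soundararajan do in \cite{RS}. The
result is a form of Soundararajan's resonance method \cite{So} in
which fractional powers of the weight can be averaged. This is what
allows us to count the large sums without losing a constant in the
exponent.

\subsection{Precise statement of results}
Let $I_\nu$ be the modified Bessel function and put $h=\log I_0$. For
$\frac12<\sigma<1$ define
\[
G(\sigma)=\int_0^\infty h(x^{-\sigma})\,dx,\qquad\qquad
\kappa(\sigma)=\Big(\frac{(1-\sigma)G(\sigma)}{\sigma}\Big)^{\frac{\sigma}{1-\sigma}}.
\]
We begin with short sums.

\begin{theorem}\label{short}
There is a set $\mathcal E$ of primes, with $O(\sqrt x)$ elements up
to $x$, and for each fixed $\sigma\in(\frac12,1)$ a number
$\delta=\delta(\sigma)>0$, with the following property. Let
$K\to\infty$ and $\log N=K^{1-\sigma+o(1)}$. Suppose that either
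\[
K\leq\frac{\log q}{\log_2^3q},\qquad\text{or}\qquad
q\notin\mathcal E\ \text{ and }\ K\leq\delta\log q.
\]
Then, for each fixed $\epsilon\in(0,1)$ and all large $K$,
\[
\Psi\big(N,(1-\epsilon)\kappa(\sigma)K\log K\big)<\Delta_K(N,q)<
\Psi\big(N,(1+\epsilon)\kappa(\sigma)K\log K\big).
\]
\end{theorem}

Taking $K$ proportional to $\log q$ gives the count announced in the
abstract.

\begin{cor}
Fix $\sigma\in(\frac12,1)$ and $0<c<\delta(\sigma)\kappa(\sigma)$. If
$q\notin\mathcal E$ and $\log N=(\log q)^{1-\sigma}$, then
\[
\#\big\{\chi\bmod q:\ |S(N,\chi)|\geq\Psi(N,c\log q\log_2q)\big\}
=q^{1-c/\kappa(\sigma)+o(1)}.
\]
\end{cor}

Our second theorem concerns every prime and all lengths at once.

\begin{theorem}\label{smooth}
Let $K$ be large and $K\leq\log q/\log_2q$. Outside a set of
characters of measure less than $e^{-K}$, we have
\[
S(N,\chi)=\Psi(N,y;\chi)+O\big(\Psi(N,y)(\log y)^{-1/4}\big)
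\]
simultaneously for all $1\leq N<q$ and all $y$ with
\[
(K\log K+\log^2N)\log K\leq y\leq\log^3q.
\]
In particular, Conjecture \ref{conj} holds with $A=1$ for all but
$q^{1-1/\log_2q}$ characters modulo $q$.
\end{theorem}

Compared with the approximation in \cite{GS} Theorem 1, we have the
conjectured shape of $y$ and an exceptional set that does not depend
on $N$.

We turn last to longer sums. Put
\[
E(x)=\int_x^\infty e^{-t}\frac{dt}{t},\qquad\qquad
C(\tau)=\min_{a>0}\Big(a\tau+\sqrt{E(2a)}\Big).
\]

\begin{theorem}\label{long}
Let $K\to\infty$ and $\sqrt K\leq\log N=o(K)$. Write
$\log N=\tau\sqrt K\log K$, and suppose that
$(1+\tau)K\log^2K\leq\log q$. Then
\[
\Delta_K(N,q)=\sqrt N\exp\big((1+o(1))\,C(\tau)\sqrt K\big).
\]
\end{theorem}

Here $C(\tau)\sim\tau\log(1/\tau)$ as $\tau\to0$, and
$C(\tau)\sim\sqrt{\log\tau}$ as $\tau\to\infty$. The second case is
close to what the moment estimates of \cite{Ha} give. The first case,
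together with Theorem \ref{smooth}, identifies the exponent.

\begin{cor}\label{exponent}
Fix $A>0$, let $K\to\infty$ with $2K\log_2^2q\leq\log q$, and put
$y=(K+\log^2N)\log^AK$. Then (\ref{approx}) holds uniformly in $N<q$,
outside a set of characters of measure less than $e^{-K}$, if and only
if $A\geq2$.
\end{cor}

It is natural to guess that these formulas persist up to $K=\log q$.
This would give
$\Delta(N,q)=\Psi(N,(\kappa(\sigma)+o(1))\log q\log_2q)$ for short
sums, the value $A=2$ in Conjecture \ref{conj}, and the size
(\ref{fgh}) when $\log N=(\log q)^{1-o(1)}=o(\log q)$. We do not prove
any of these three statements.

\section{The basic propositions and outline of proofs}
Let $X$ be the completely multiplicative function whose values $X(p)$
are independent and uniform on the unit circle. We extend $X$ and the
characters to positive rationals with numerator and denominator prime
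to $q$. Call such a rational $r$ \emph{admissible} if $r=1$ or
$r\not\equiv1\bmod q$. For admissible $r$ we have
$\E_\chi\chi(r)=\E X(r)$. Any positive rational with numerator and
denominator below $q$ is admissible.

Let $B_0,\dots,B_J$ be disjoint finite sets of primes other than $q$,
let $a_p$ be complex numbers supported on their union, and let
$U_0,\dots,U_J$ be positive integers. For $f=\chi$ or $f=X$ put
\[
Y_j(f)=\Re\sum_{p\in B_j}a_pf(p),\qquad Y=\sum_jY_j,\qquad
\cG=\{f:\ |Y_j(f)|\leq U_j\text{ for all }j\},
\]
and set
\[
\Lambda(\theta)=\log\E e^{\theta Y(X)}=\sum_ph(\theta|a_p|)\geq0.
\]
Our resonator is $e^{Y}$, restricted to $\cG$.

\begin{prp}\label{basic}
Let $N$ be large, and assume the following.
\begin{enumerate}
\item[(i)] The rational $nr$ is admissible whenever $n\leq N$ and $r$
is a product of at most $40U_j$ factors $p^{\pm1}$ from each $B_j$.
\item[(ii)] Both $\Prob_\chi(\chi\notin\cG)$ and $\Prob(X\notin\cG)$
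are at most $N^{-4}2^{-J-1}e^{-\Lambda(4)}$, and
$\sum_je^{-U_j}\leq N^{-2}$.
\end{enumerate}
Then, for $0\leq\theta\leq2$ and $n\leq N$,
\begin{equation}\label{twisted}
\E_\chi\big[1_\cG\, e^{\theta Y}\chi(n)\big]
=\E\big[e^{\theta Y}X(n)\big]+O\big(N^{-2}e^{\Lambda(\theta)}\big).
\end{equation}
Suppose further that all $a_p\geq0$. Let $b$ be the multiplicative
function with $b(p^\nu)=I_\nu(a_p)/I_0(a_p)$, and put
$B=\sum_{n\leq N}b(n)$. Then, for $0<\eta\leq1$,
\begin{equation}\label{count}
\Prob_\chi\Big(|S(N,\chi)|\geq\frac B2\Big)\geq(6N)^{-1-1/\eta}
\exp\Big(\Lambda(1)-\frac{\Lambda(1+\eta)-\Lambda(1)}{\eta}\Big).
\end{equation}
\end{prp}

\begin{proof}
Let $W=\prod_j\sum_{i\leq20U_j}(\theta Y_j)^i/i!$. On $\cG$ the terms
omitted from the $j$th exponential series have total size at most
\[
\sum_{i>20U_j}(2eU_j/i)^i\leq e^{-20U_j}\leq e^{-18U_j}e^{\theta Y_j}.
\]
Hence $W=(1+O(N^{-2}))e^{\theta Y}$ on $\cG$. By (i) we have
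$\E_\chi[W\chi(n)]=\E[WX(n)]$, and also
\[
\E_\chi W^2=\E W^2\leq\prod_j\E e^{4|Y_j|}\leq2^{J+1}e^{\Lambda(4)}.
\]
By Cauchy--Schwarz and (ii), the complement of $\cG$ contributes at
most $N^{-2}$ to each of $\E_\chi|W|$, $\E|W|$ and $\E e^{\theta Y}$.
The case $n=1$ now shows that
$\E_\chi[1_\cG e^{\theta Y}]\ll e^{\Lambda(\theta)}$, and
(\ref{twisted}) follows for every $n\leq N$.

If all $a_p\geq0$ then $\E[e^YX(n)]=e^{\Lambda(1)}b(n)$, and $B\geq1$.
Thus
\[
\E_\chi[1_\cG e^YS(N,\chi)]=e^{\Lambda(1)}(B+O(N^{-1})),\qquad
\E_\chi[1_\cG e^Y]=e^{\Lambda(1)}(1+O(N^{-2})).
\]
Let $\mathcal A$ be the set of $\chi$ with $|S(N,\chi)|\geq B/2$.
Since $|S(N,\chi)|\leq N$, the first inequality below follows. The
second is H\"older's inequality with (\ref{twisted}).
\[
\frac{e^{\Lambda(1)}}{3N}\leq\E_\chi[1_{\mathcal A\cap\cG}\,e^Y]\leq
\Prob_\chi(\mathcal A)^{\frac{\eta}{1+\eta}}
\big(2e^{\Lambda(1+\eta)}\big)^{\frac1{1+\eta}}.
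\]
Rearranging gives (\ref{count}).
\end{proof}

For upper bounds we need a standard moment estimate. Norms are taken
with respect to $\Prob_\chi$, and $d_k$ is the $k$-fold divisor
function.

\begin{lemma}\label{moments}
Let $k\geq1$ be an integer, let $1\leq x<q$ and $x^k\leq q$, and put
$D^2=\sum_{n\leq x}|c_n|^2d_k(n)$. Then
\[
\Big\|\sum_{n\leq x}c_n\chi(n)\Big\|_{2k}\leq D,\qquad
\Big\|\max_{x'\leq x}\Big|\sum_{n\leq x'}c_n\chi(n)\Big|\Big\|_{2k}
\ll\min(\log ex,\,x^{1/2k})\,D.
\]
\end{lemma}

\begin{proof}
By orthogonality the $2k$th moment equals
$\sum_m|\sum_{n_1\cdots n_k=m}c_{n_1}\cdots c_{n_k}|^2$. It is at most
$D^{2k}$ by Cauchy--Schwarz and the inequality
$d_k(mn)\leq d_k(m)d_k(n)$. Summing over the integers $x'\leq x$ gives
the factor $x^{1/2k}$. For the factor $\log ex$, write $[1,x']$ as a
union of dyadic intervals, at most one of each length. For a given
length, the sum of the $2k$th moments over all the intervals is at
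most $D^{2k}$.
\end{proof}

\begin{prp}\label{rough}
Let $1\leq K\leq\log q$, $\frac12<s\leq1$ and $z\geq2$. Let $\cN$ be
any set of positive integers with no prime factor up to $z$, and put
$\Sigma=-\sum_{p>z}\log(1-p^{-2s})$. Outside a set of characters of
measure less than $e^{-K}$, we have for all $1\leq x<q$
\[
\sum_{n\leq x,\ n\in\cN}\chi(n)\ll
x^{s+K/\log q}(\log ex)^2\exp\big(\sqrt{K\Sigma}+\Sigma/2\big).
\]
\end{prp}

\begin{proof}
For $j\geq1$ let $x_j=\min(e^j,q-1)$, and let $Z_j$ be the largest
modulus of the sum for $x\leq x_j$. Choose
\[
k=\min\big(\lceil\sqrt{K/\Sigma}\,\rceil,\
\lfloor\log q/\log x_j\rfloor\big).
\]
Lemma \ref{moments} and Rankin's trick give
$\|Z_j\|_{2k}\ll je^{js+k\Sigma/2}$. By Markov's inequality,
$Z_j\leq2je^{K/2k}\|Z_j\|_{2k}$ outside a set of measure at most
$e^{-K}/(4j^2)$. Finally,
\[
\frac{k\Sigma}{2}+\frac{K}{2k}\leq
\sqrt{K\Sigma}+\frac\Sigma2+\frac{jK}{\log q}.
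\]
Apply this with $e^{j-1}\leq x<e^j$.
\end{proof}

\subsection{Outline of proofs, and lemmas}
Theorems \ref{short} and \ref{long} are each proved in three parts.
\begin{enumerate}
\item[A.] We choose $a_p$ proportional to $p^{-s}$, where $s$ is an
approximate saddle point, and verify the hypotheses of Proposition
\ref{basic}.
\item[B.] We bound $\Delta_K$ from below by (\ref{count}), and from
above by (\ref{twisted}) or Proposition \ref{rough}.
\item[C.] We compare the result with a count of smooth numbers.
\end{enumerate}
Theorem \ref{smooth} needs only the upper bounds.

The next lemma estimates the sum $B$. It applies to the indicator of
the smooth numbers, and also to the function $b$ of Proposition
\ref{basic}. Indeed, for $a>0$ the sequence $I_\nu(a)$ is log-concave
in $\nu$, being a convolution of two log-concave sequences. So for
$\nu\geq1$ the usual recurrence gives
\[
\frac{I_{\nu-1}}{I_\nu}=\frac{2\nu}{a}+\frac{I_{\nu+1}}{I_\nu}\leq
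\nu\Big(\frac2a+\frac{I_2}{I_1}\Big)=\nu\,\frac{I_0}{I_1},
\]
and therefore $b(p^\nu)\geq b(p)^\nu/\nu!$.

\begin{lemma}\label{sum}
Let $b\geq0$ be multiplicative with $b(p^\nu)\geq b(p)^\nu/\nu!$, and
let $0<s\leq1$. Put
\[
V_0=\sum_{p\leq P}\frac{b(p)}{p^s},\qquad
V_1=\sum_{p\leq P}\frac{b(p)\log p}{p^s},\qquad
u=\frac{V_0\log N}{V_1}.
\]
If $u\asymp V_0\to\infty$ and $\log P=o(u)$, then
\[
\sum_{n\leq N}b(n)\geq N^s(eV_0/u)^ue^{-o(u)}.
\]
\end{lemma}

\begin{proof}
Draw primes $p_1,p_2,\ldots\leq P$ independently, with probabilities
$b(p)p^{-s}/V_0$. Each $\log p_i$ has mean $(\log N)/u\geq\log2$ and
variance at most $(\log P\log N)/u$. In particular
$\log P=o(\log N)$. By Chebyshev's inequality, the largest $r$ with
$p_1\cdots p_r\leq N$ is $(1+o(1))u$ with probability at least
$\frac12$. Hence there is an integer $r\sim u$ for which
$N/P<p_1\cdots p_r\leq N$ with probability at least $1/(2u)$. For this
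$r$,
\[
\sum_{n\leq N}b(n)\geq\frac1{r!}\sum_{p_1\cdots p_r\leq N}
b(p_1)\cdots b(p_r)\geq\Big(\frac NP\Big)^s\frac{V_0^r}{2u\,r!}.
\]
Stirling's formula finishes the proof.
\end{proof}

Write $\zeta(s,y)=\prod_{p\leq y}(1-p^{-s})^{-1}$, so that Rankin's
bound reads $\Psi(N,y)\leq N^s\zeta(s,y)$ for $s>0$. Let
$\alpha=\alpha(N,y)>0$ be defined by
\begin{equation}\label{alpha}
\sum_{p\leq y}\frac{\log p}{p^\alpha-1}=\log N.
\end{equation}

\begin{lemma}\label{facts}
Uniformly for $N\geq y\geq2$ and $d\geq1$,
\[
\Psi(N,y)=\frac{N^\alpha\zeta(\alpha,y)}{\alpha\sqrt{2\pi\phi}}
\Big(1+O\Big(\frac{\log y}{\log N}+\frac{\log y}{y}\Big)\Big),\qquad
\phi=\sum_{p\leq y}\frac{p^\alpha\log^2p}{(p^\alpha-1)^2},
\]
and $\Psi(N/d,y)\ll d^{-\alpha}\Psi(N,y)$.
\end{lemma}

\begin{proof}
See \cite{HT} Theorem 1 and \cite{BT1} Th\'eor\`eme 2.4.
\end{proof}

We will often use two consequences of Chebyshev's estimate:
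\begin{equation}\label{cheb}
\sum_{p\leq x}\frac1{p^s}\ll_{s_0}\frac{x^{1-s}}{\log x},\qquad\qquad
\sum_{p>x}\frac1{p^{2s}}\ll\frac{x^{1-2s}}{(2s-1)\log x}.
\end{equation}
The first holds for $\frac12\leq s\leq s_0<1$, and the second for
$\frac12<s\leq1$.

\section{Short character sums, Proof of Theorem \ref{short}}
\subsection{The exceptional set}
Let $T$ be large, and put
\[
M_0=T\log T,\qquad J=\lfloor\log^2T\rfloor,\qquad z=M_0e^J.
\]
Let $B_0$ consist of the primes up to $M_0$. For $1\leq j\leq J$ let
$B_j$ consist of those in $(M_0e^{j-1},M_0e^j]$. Then
$|B_j|\leq2e^jT$ for all $j$. With a small absolute constant $c_0$,
set
\[
U_j=\Big\lceil\frac{c_0T}{(j+1)^3}\Big\rceil,\qquad\qquad
k_j=\Big\lceil\frac{c_0T}{j+1}\Big\rceil.
\]
Let $\cR(T)$ be the set of rationals of the following two kinds:
\begin{itemize}
\item the numbers $nr$, where $n\leq e^{\sqrt T}$ and $r$ is a product
of at most $40U_j$ factors $p^{\pm1}$ from each $B_j$;
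\item the products of at most $2k_j$ factors $p^{\pm1}$ from a single
$B_j$.
\end{itemize}
If $m\geq U_j$, the number of products of at most $m$ factors
$p^{\pm1}$ from $B_j$ is at most
\[
\binom{2|B_j|+m}{m}\leq\Big(e+\frac{4e^{j+1}T}{m}\Big)^m
=\exp\big(O(m(j+1)\log(1/c_0))\big).
\]
Hence $\log|\cR(T)|\ll c_0\log(1/c_0)\,T+\sqrt T$. We fix $c_0$ so
that $|\cR(T)|\leq e^{T/3}$ for large $T$. The numerators and
denominators of the elements of $\cR(T)$ are at most
$\exp(O(T\log^2T))$, and their prime factors are less than $e^T$.

Let $Q$ be a large power of two and take $T=\log Q$. An element
$r\neq1$ of $\cR(T)$ is congruent to $1$ modulo $O(\log^2T)$ primes in
$(Q,2Q]$. We place all these primes in $\mathcal E$, for every $r$ and
every $Q$. Then $\mathcal E$ has $O(\sqrt x)$ elements up to $x$.

Now let $K$ and $q$ be as in the theorem. If
$K\leq\log q/\log_2^3q$ we take $T=K/\delta$, and then
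$T\log^2T=o(\log q)$. Otherwise $q\notin\mathcal E$, and we take
$T=\log Q$ with $Q<q\leq2Q$. In both cases
\begin{equation}\label{setting}
\sqrt T\leq K\leq2\delta T,\qquad T\leq\log q,\qquad
\text{and all of $\cR(T)$ is admissible.}
\end{equation}
Note that $N\leq e^{\sqrt T}$ and $\log z\ll\log^2K$.

\subsection{Choice of resonator, Proof of part A of Theorem \ref{short}}
In the rest of this section implied constants may depend on $\sigma$,
but not on $\delta$. Write
\[
G=G(\sigma),\qquad \gamma=\sigma-\tfrac12,\qquad
\beta_0=\frac{\sigma}{(1-\sigma)G},
\]
and fix $\beta\in[\beta_0/2,2\beta_0]$. Define $M$, $s$ and $V$ by
\[
M=\beta K\log K,\qquad \log N=\frac G\sigma M^{1-s},\qquad
V=\frac{\log N}{\log K}.
\]
Then $s\to\sigma$, and $M\leq M_0$ if $\delta$ is small.

\begin{lemma}\label{verify}
If $\delta$ is small in terms of $\sigma$, then the hypotheses of
Proposition \ref{basic} hold for any coefficients with
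$|a_p|\leq(M/p)^s$, $p\leq z$. Moreover
$\Prob_\chi(\chi\notin\cG)\leq e^{-3K}$.
\end{lemma}

\begin{proof}
Hypothesis (i) follows from (\ref{setting}). By (\ref{cheb}),
\[
\sum_{p\leq M}|a_p|\ll K,\qquad\qquad
v_j:=\sum_{p\in B_j,\ p>M}|a_p|^2\ll Ke^{-\gamma j}.
\]
Since $h(t)\leq\min(t,t^2)$, it follows that $\Lambda(4)\ll K$. For
small $\delta$ the primes up to $M$ contribute at most $U_0/2$ to
$|Y_0|$. By (\ref{setting}), the $2k_j$th absolute moment of
$\sum_{p\in B_j,\,p>M}a_pf(p)$ is the same for $f=\chi$ and for $f=X$,
and it is at most $k_j!\,v_j^{k_j}$. So in either case $|Y_j|>U_j$ has
probability at most
\[
\Big(\frac{4k_jv_j}{U_j^2}\Big)^{k_j}\leq
\big(O(\delta(j+1)^5e^{-\gamma j})\big)^{k_j}\leq
e^{-\gamma(j+1)k_j/2}\leq e^{-\gamma c_0T/2},
\]
provided that $\delta$ is small. We sum over $j$, and recall that
$K\leq2\delta T$, $\log N\leq\sqrt T$ and $U_j\gg T/\log^6T$. Both
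(ii) and the last assertion follow, after decreasing $\delta$ if
necessary.
\end{proof}

Take now $a_p=(M/p)^s$ for $p\leq z$, so that $b(p)=h'(a_p)$. We have
$\int_0^\infty h(\theta x^{-\sigma})\,dx=G\theta^{1/\sigma}$, and
differentiating at $\theta=1$ gives
$\int_0^\infty h'(x^{-\sigma})x^{-\sigma}dx=G/\sigma$. The prime
number theorem then yields, for fixed $\theta>0$,
\begin{equation}\label{pnt}
\Lambda(\theta)\sim\beta GK\theta^{1/\sigma},\qquad
\sum_{p\leq z}\frac{b(p)}{p^s}\sim V,\qquad
\sum_{p\leq z}\frac{b(p)\log p}{p^s}\sim\log N.
\end{equation}
Indeed, since $h(t)\leq\min(t,t^2)$ and $h'(t)\leq\min(1,t)$, the
primes outside $[M/D,DM]$ contribute a proportion
$O(D^{s-1}+D^{1-2s})$ to each sum, and we may let $D$ grow slowly.

\subsection{Counting the characters, Proof of part B of Theorem \ref{short}}
We show that
\begin{align}
\Delta_K(N,q)&\geq N^se^{(1-o(1))V}\qquad\text{if }\beta<\beta_0,
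\label{lower}\\
\Delta_K(N,q)&\leq N^se^{(1+o(1))V}\qquad\text{if }\beta>\beta_0.
\label{upper}
\end{align}

Let $\beta<\beta_0$. By (\ref{pnt}), and since $\log N=o(K)$, the
right side of (\ref{count}) is
\[
\exp\Big(-\beta GK\Big(\frac{(1+\eta)^{1/\sigma}-1}{\eta}-1\Big)
+o(K)\Big).
\]
As $\eta\to0$ the coefficient of $-K$ tends to
$\beta G(1/\sigma-1)=\beta/\beta_0<1$. Fixing a small $\eta$, we get
$\Delta_K\geq B/2$. Lemma \ref{sum} applies with $P=z$ and
$u\sim V_0\sim V$, and this proves (\ref{lower}).

Let $\beta>\beta_0$, and fix a complex number $w$ with $\Re w\geq s$.
Apply (\ref{twisted}) with the coefficients $M^sp^{-w}$ and with
$\theta=n=1$. Since $h$ is increasing and $M^sV=\beta GK/\sigma$,
Markov's inequality gives
\begin{align}
\Prob_\chi\Big(\Re\sum_{p\leq z}\frac{\chi(p)}{p^w}>V\Big)
&\leq e^{-3K}+2e^{\Lambda(1)-M^sV}\notag\\
&\leq e^{-(\beta/\beta_0+o(1))K},\label{primes}
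\end{align}
uniformly in $w$.

Next let $R(w)=\sum\chi(n)n^{-w}$, summed over the $n\leq N$ with no
prime factor up to $z$. Consider the terms with $x<n\leq2x$, where
$z\leq x\leq N$, and take $k=\lfloor T/\log2x\rfloor$. For these $n$
we have $d_k(n)\leq T^{\log n/\log z}=n^{o(1)}$. By Lemma
\ref{moments}, their sum has $2k$th moment at most
\[
\big(x^{1-2s+o(1)}\big)^k\leq(2x)^{-\gamma k}\leq e^{-\gamma T/2}
\leq e^{-3K}.
\]
Hence $R(w)\ll\log N$ outside a set of measure $O(e^{-3K}\log N)$.

We use this bound and (\ref{primes}) at the $O(N^7)$ points of a grid
of mesh $N^{-2}$ in the rectangle $s\leq\Re w\leq2$,
$|\Im w|\leq N^3$. The characters discarded have total measure less
than $e^{-K}$. Both Dirichlet polynomials have derivative
$O(N\log N)$. So for each remaining character
\[
F(w):=R(w)\prod_{p\leq z}(1-\chi(p)p^{-w})^{-1}\ll e^V\log N
\]
throughout the rectangle. The Dirichlet coefficients of $F$ are
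bounded by $1$, and they equal $\chi(n)$ for $n\leq N$. With
$x=\lfloor N\rfloor+\frac12$, Perron's formula gives
\[
S(N,\chi)=\frac1{2\pi i}\int_{2-iN^3}^{2+iN^3}F(w)x^w\frac{dw}{w}+O(1).
\]
Moving the contour to $\Re w=s$ gives $S(N,\chi)\ll N^se^V\log^2N$,
which proves (\ref{upper}).

\subsection{Comparison to smooth numbers, Proof of part C of Theorem \ref{short}}
Fix $\rho>0$ and put
\[
y=\rho\,\beta_0^{-\frac1{1-\sigma}}M
=\rho\,\frac{\beta}{\beta_0}\,\kappa(\sigma)K\log K.
\]
By the prime number theorem and the definition of $s$,
\[
\sum_{p\leq y}\frac1{p^s}\sim\rho^{1-\sigma}V,\qquad\qquad
\sum_{p\leq y}\frac{\log p}{p^s}\sim\rho^{1-\sigma}\log N.
\]
Lemma \ref{sum} and Rankin's bound therefore give
\[
1+(1-\sigma)\log\rho-o(1)\leq\frac1V\log\frac{\Psi(N,y)}{N^s}\leq
\rho^{1-\sigma}+o(1).
\]
If $\beta<\beta_0$ and $\rho<1$, then $\Psi(N,y)<\Delta_K$ by
(\ref{lower}). If $\beta>\beta_0$ and $\rho>1$, then
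$\Psi(N,y)>\Delta_K$ by (\ref{upper}). Taking $\beta/\beta_0$ and
$\rho$ close to $1$ completes the proof of Theorem \ref{short}.

\section{The smooth approximation, Proof of Theorem \ref{smooth}}
We may take $y$ to be an integer, at the cost of a factor $2$ in its
lower bound. Put $\ell=\log y$ and $K'=K+2\ell$. The hypotheses give
\begin{equation}\label{Kprime}
K'\ll y/\ell^2,\qquad\qquad K'\ell\leq6\log q.
\end{equation}
For each $y$ we will discard a set of characters, independent of $N$,
of measure at most $(\ell+1)e^{-K'}=e^{-K}(\ell+1)y^{-2}$. The total
over $y\geq K$ is less than $e^{-K}$.

There is nothing to prove if $N\leq y$. Otherwise let
$\alpha=\alpha(N,y)$ and $w=y^{1-\alpha}$. From (\ref{alpha}) we have
$\log N\geq y^{-\alpha}\sum_{p\leq y}\log p\geq w/2$. Hence
\begin{equation}\label{alphabig}
y^{2\alpha-1}=\frac{y}{w^2}\geq\frac{y}{4\log^2N}\geq\frac{\log K}{8}.
\end{equation}

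\subsection{Case $w\geq\ell^{5/4}$}
Let $\cN$ be the set of integers having no prime factor up to $y/2$
and at least one above $y$. For each multiple $s$ of $1/\ell$ in
$(\frac12,1]$, we discard the exceptional set of Proposition
\ref{rough}, taken with $z=y/2$ and with $K'$ in place of $K$.

In the present case $\alpha<1$. Let $s$ be the largest multiple of
$1/\ell$ not exceeding $\alpha-6/\ell$. By (\ref{Kprime}) and
(\ref{alphabig}),
\[
s+K'/\log q\leq\alpha,\qquad\qquad(2s-1)\ell\geq\log_2K-17.
\]
So (\ref{cheb}) gives $\Sigma\ll w^2/(y\log_2K)\ll1$, and then
$\sqrt{K'\Sigma}\ll w/(\ell\sqrt{\log_2K})$. On the other hand,
\[
\log\zeta(\alpha,y)-\log\zeta(\alpha,y/2)\geq
y^{-\alpha}(\pi(y)-\pi(y/2))\geq\frac{w}{3\ell}.
\]
Each integer that is not $y$-smooth is uniquely a product $mn$, with
$m$ being $y/2$-smooth and $n\in\cN$. Summing the bound of Proposition
\ref{rough} over $m$, we obtain
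\begin{align*}
S(N,\chi)-\Psi(N,y;\chi)
&\ll N^\alpha\zeta(\alpha,y/2)\,e^{\sqrt{K'\Sigma}}\log^2N\\
&\ll N^\alpha\zeta(\alpha,y)\,e^{-w/4\ell}\log^2N.
\end{align*}
Here $\log N/\ell\geq w/2\ell$ is large and $\phi\ll\ell\log N$. Lemma
\ref{facts} therefore gives
$N^\alpha\zeta(\alpha,y)\ll\Psi(N,y)\log N$. Also (\ref{alpha}) gives
$\log N\ll w\sum_{p\leq y}p^{-1}\log p\ll w^2$, and we have
$w/\ell\geq w^{1/5}$. The difference is thus
\[
\ll\Psi(N,y)\,w^6\exp(-w^{1/5}/4)\ll\Psi(N,y)\,\ell^{-1/4}.
\]

\subsection{Case $w<\ell^{5/4}$}
Now $\alpha\geq\frac78$. Let $\cN$ be the set of integers $n>1$ with
no prime factor up to $y$. For $j\geq1$ put
\[
Z_j=\max_{x<\min(q,\,y^{j+1})}
\Big|\sum_{n\leq x,\ n\in\cN}\frac{\chi(n)}{n^{3/4}}\Big|,
\qquad\qquad k=\Big\lceil\frac{K'}{24j}\Big\rceil.
\]
If $k\geq2$ then $k(j+1)\ell\leq K'\ell/6\leq\log q$, so Lemma
\ref{moments} applies for every $j$. Each $n$ in the sum has between
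$1$ and $j$ prime factors. By (\ref{cheb}) and (\ref{Kprime}),
\[
\sum_{n<y^{j+1},\ n\in\cN}\frac{d_k(n)}{n^{3/2}}\leq
\sum_{i=1}^j\Big(K'\sum_{p>y}\frac1{p^{3/2}}\Big)^i\leq
\Big(\frac{C_1^2y^{1/2}}{\ell^3}\Big)^j
\]
with an absolute constant $C_1$. Put $\omega_j=1$ for $j\leq4$ and
$\omega_j=j\ell$ for $j\geq5$. Since $k\geq\ell/12j$, we have
$y^{(j+1)/2k}\ll1$ when $j\leq4$. Thus for all $j$
\[
\|Z_j\|_{2k}\ll\omega_j\big(C_1y^{1/4}\ell^{-3/2}\big)^j.
\]
We discard the characters with $Z_j>2je^{12j}\|Z_j\|_{2k}$ for some
$j$. They have measure at most $\sum_je^{-K'}/(4j^2)<e^{-K'}$.

Write each integer that is not $y$-smooth as $mn$, with $m$ being
$y$-smooth and $n\in\cN$. If $y^j\leq N/m<y^{j+1}$, then by partial
summation the sum over $n\leq N/m$ is at most $2(N/m)^{3/4}Z_j$ in
modulus. By a dyadic decomposition and Lemma \ref{facts},
\[
\sum_{\substack{m\leq N/y^j\\ m\ y\text{-smooth}}}
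\Big(\frac Nm\Big)^{3/4}\ll y^{j(3/4-\alpha)}\Psi(N,y).
\]
Consequently, for the remaining characters,
\[
S(N,\chi)-\Psi(N,y;\chi)\ll\Psi(N,y)\sum_{j\geq1}j\omega_j
\Big(\frac{e^{12}C_1w}{\ell^{3/2}}\Big)^j\ll\Psi(N,y)\,\ell^{-1/4}.
\]
This proves the estimate in Theorem \ref{smooth}. Its last assertion
is the case $K=\log q/\log_2q$.

\section{The range $\log N\geq\sqrt K$, Proof of Theorem \ref{long}}
Put $L=\log K$ and $M=KL$, so that $1/L\leq\tau\leq\sqrt K$. By
passing to subsequences, we may assume that $\tau$ is bounded or that
$\tau\to\infty$.

Suppose that $\tau$ is bounded, and let $a$ attain the minimum in
$C(\tau)$. Then
\begin{equation}\label{critical}
\tau=\frac{e^{-2a}}{2a\sqrt{E(2a)}}.
\end{equation}
This forces $a\gg1$, and so $E(2a)\asymp e^{-2a}/a\asymp\tau^2$. In
particular $a\ll\log L$, and $C(\tau)\sim\tau\log(1/\tau)$ as
$\tau\to0$.

Suppose instead that $\tau\to\infty$. The choice $a=1/\tau$ gives
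$C(\tau)\leq(1+o(1))\sqrt{\log\tau}$. For any $a$, either
$a\tau\geq\sqrt{\log\tau}$ or $E(2a)\geq(1-o(1))\log\tau$. Hence
$C(\tau)\sim\sqrt{\log\tau}$. In both cases
$C(\tau)\gg\tau/(1+\tau)$.

\subsection{Choice of resonator, Proof of part A of Theorem \ref{long}}
Choose $s$ and $P$ by
\[
(s,\ \log P)=
\begin{cases}
(\frac12+\frac aL,\ L^{3/2}) & \text{if $\tau$ is bounded},\\[2pt]
(\frac12,\ \tau L\sqrt{\log\tau}\,) & \text{if $\tau\to\infty$},
\end{cases}
\]
and put $\Sigma_i=\sum_{M<p\leq P}p^{-2s}\log^ip$ for $i=0,1$. By the
prime number theorem, $\Sigma_0\sim E(2a)$ and
$\Sigma_1\sim Le^{-2a}/2a$ in the first case, while
$\Sigma_0\sim\log\tau$ and $\Sigma_1\sim\log P$ in the second. Set
$V=\sqrt{K\Sigma_0}$. Using (\ref{critical}) and $\log N=o(K)$, we
find in both cases that
\begin{equation}\label{relations}
\Sigma_1\sim\tau L\sqrt{\Sigma_0},\qquad\log P=o(V),\qquad
(s-\tfrac12)\log N+V\sim C(\tau)\sqrt K.
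\end{equation}

Fix $0<\beta<1$ and take
\[
a_p=2\beta\sqrt{K/\Sigma_0}\;p^{-s},\qquad M<p\leq P.
\]
Then $\sum a_p^2=4\beta^2K$ and $\max a_p\ll\sqrt{(\log L)/L}=o(1)$.
Hence $\Lambda(\theta)\sim\beta^2\theta^2K$ and $b(p)\sim a_p/2$.

We apply Proposition \ref{basic} with a single block and
$U_0=\lceil20K\rceil$. Hypothesis (i) holds because
\[
\log N+40U_0\log P\ll(1+\tau)KL^{3/2}=o(\log q).
\]
Let $k=\lfloor30K\rfloor$. The $2k$th moment shows that, for $\chi$
and for $X$, the event $|Y|>U_0$ has probability at most
$(4kK/U_0^2)^k\leq0.3^k\leq e^{-30K}$. Since $\Lambda(4)\leq16K$ and
$\log N=o(K)$, hypothesis (ii) holds as well.

\subsection{Counting the characters, Proof of part B of Theorem \ref{long}}
The right side of (\ref{count}) is
$\exp(-(\beta^2(1+\eta)+o(1))K)$, which exceeds $e^{-K}$ for a small
fixed $\eta$. By (\ref{relations}), Lemma \ref{sum} applies with
$V_0\sim\beta V$, $V_1\sim\beta\log N$ and $u\sim V$. Therefore
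\[
\Delta_K(N,q)\geq B/2\geq N^s\exp\big((1+\log\beta-o(1))V\big).
\]
Letting $\beta\to1$ gives the lower bound in the theorem.

For the upper bound take $s=\frac12+a/L$, now with $a=1/\tau$ if
$\tau\to\infty$. Apply Proposition \ref{rough} with $z=M$, and with
$\cN$ the set of all positive integers having no prime factor up to
$M$. Here $\Sigma\sim E(2a)$. Summing over the $M$-smooth part of $n$
gives
\[
\log\Delta_K(N,q)\leq s\log N+\sqrt{K\Sigma}
+\frac{K\log N}{\log q}+\log\zeta(s,M)+O(L).
\]
The first two terms add up to $\frac12\log N+(1+o(1))C(\tau)\sqrt K$.
The others are $o(C(\tau)\sqrt K)$, since $C(\tau)\gg1/L$ and
\[
\frac{K\log N}{\log q}\leq\frac{\tau}{1+\tau}\frac{\sqrt K}{L},\qquad
\log\zeta(s,M)\ll e^{-a}\sqrt{\frac KL}\ll C(\tau)\sqrt{\frac KL}.
\]
This proves Theorem \ref{long}.

\subsection{Comparison to smooth numbers, Proof of Corollary \ref{exponent}}
For $A\geq2$ the assertion follows from Theorem \ref{smooth}. Let
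$A<2$ and take $\log N=\sqrt K$, so that $\tau=1/L$ and $y=2KL^A$.
Theorem \ref{long} gives
\[
\log\frac{\Delta_K(N,q)}{\sqrt N}\sim\frac{\sqrt K\log L}{L}.
\]
With $s=\frac12+\frac{A\log L}{2L}$ we have $y^{1-s}\leq\sqrt{2K}$. So
Rankin's bound and (\ref{cheb}) give
\[
\log\frac{\Psi(N,y)}{\sqrt N}\leq
\Big(\frac A2+o(1)\Big)\frac{\sqrt K\log L}{L}.
\]
Thus $\Delta_K(N,q)/\Psi(N,y)\to\infty$. Since
$|\Psi(N,y;\chi)|\leq\Psi(N,y)$, the approximation (\ref{approx})
fails on a set of characters of measure at least $e^{-K}$.

\end{document}
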